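# Universal Relaxation of Velocity and Phase in Chaotic Pulled Fronts: Exact Criterion and Next Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulled fronts have been predicted to approach their asymptotic velocity and frequency with universal $1/t$ and $t^{-3/2}$ corrections, even when they are chaotic. We treat this problem rigorously, defining velocity and phase through the time-averaged nonlinear term. Given an upper bound on the front position, the $t^{-3/2}$ coefficient always has the predicted value on average over $\ln t$. It converges if and only if a single observable is asymptotically stationary, and an example shows that convergence can fail. If this observable averages at the usual square-root rate, the next term is a universal $\ln t/t^2$ correction to velocity and phase, followed by a Brownian motion in $\ln t$. We verify the upper bound for the cubic Complex Ginzburg-Landau equation at all parameter values.

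---

Few properties of spatio-temporal chaos can be calculated exactly. Fronts that invade an unstable state are a promising exception [1,2]. When they are *pulled*, their motion is set in the leading edge, where the equation is linear, however irregular the state behind them may be. One may therefore ask to what order the motion ignores the chaos, and at what order the chaos first shows.

For the Fisher-KPP equation the relaxation is well understood. The front position contains Bramson's $\ln t$ delay [3], a $t^{-1/2}$ term derived by Ebert and van Saarloos [4] and proved in [5], and a $\ln t/t$ term found in [6,7] and proved by Graham [8]. Without a comparison principle, the delay has been proved for uniformly translating fronts [9], and front selection for pushed pattern-forming fronts [10]. Storm, Spruijt, Ebert and van Saarloos [11] (see also [12]) extended the first two terms to periodic and chaotic pulled fronts and found that the phase relaxes too. Their derivation is a formal expansion. For chaotic fronts it assumes that correlations decay at least as $t^{-2}$.

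Here we replace this assumption by a necessary and sufficient condition and go two terms further. Write the velocity $v^*+\dot X$ and the phase $\Gamma$ in terms of one complex function $R$,

$$\dot X=-\frac{3}{2\lambda^* t}+\frac{\operatorname{Re}R}{\lambda^*},\qquad \dot\Gamma=-q^*\dot X-\operatorname{Im}R. \tag{1}$$

Under conditions stated below, we prove that

$$R(t)=-\frac{\kappa_1}{2t^{3/2}}-\frac{\kappa_2\ln t+\kappa_3W(t)}{t^2}+\cdots, \tag{2}$$

$$\kappa_1=-\frac{3\sqrt\pi}{\lambda^*\sqrt D},\qquad \kappa_2=\frac{9}{8\lambda^{*2}}\left[\frac{4-6\ln2}{D}+\frac1{|D|}-\frac{\lambda^*D_3}{D^2}\right],\qquad \kappa_3=-\frac{3}{4\sqrt{\pi D}}. \tag{3}$$

The first term of (2) is the prediction of [11], where the remainder is given as $O(t^{-2})$. The coefficients depend only on the dispersion relation, and the chaos enters through $W$. For $\lambda^*=D=1$ and $D_3=0$, $\kappa_2$ reduces to the Fisher-KPP value $\frac98(5-6\ln2)$ [7,8]. We first define these quantities and state what holds for each type of front.

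*Pulled fronts as sinks.* Consider $\partial_tu=\mathcal L(\partial_x)u-\mathcal N$, where $\mathcal L$ is a polynomial with constant complex coefficients. We regard the nonlinear term $\mathcal N$ simply as a function of $x$ and $t$. Put $\Omega(k)=i\mathcal L(ik)-v^*k$. The speed $v^*$ and the saddle point $k^*=q^*+i\lambda^*$, $\lambda^*>0$, satisfy $\Omega'(k^*)=0$ with $\Omega^*=\Omega(k^*)$ real. With $\xi=x-v^*t$, the substitution $(u,\mathcal N)=e^{ik^*\xi-i\Omega^*t}(\psi,N)$ gives

$$\partial_t\psi=P(\partial_\xi)\psi-N,\qquad P(z)=Dz^2+D_3z^3+\cdots. \tag{4}$$

We take $\operatorname{Re}D>0$, use principal square roots, and set $\nu=3/(2\lambda^*)$. As in [11], $N$ is viewed as a sink for the diffusing field $\psi$. We assume that for some $\gamma>0$

$$\int e^{\gamma|\xi|}|\psi(\xi,1)|\,d\xi<\infty,\qquad \sup_{t\ge1}\int e^{-\theta\xi}|\psi|\,d\xi<\infty\quad(0<\theta\le\gamma), \tag{5}$$

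$$\int_T^{2T}\!dt\int e^{\gamma|\xi+\nu\ln t|}\,|N|\,d\xi\le CT^{-1/2}\qquad(T\ge1). \tag{6}$$

Condition (5) says that the data are steep and that the front does not outrun $v^*$. Condition (6) says that, on average, the front is not ahead of Bramson's position. It holds, for instance, if $|\mathcal N|\le C|u|^2$ and $|u|\le C\min\{1,e^{-\lambda'(\xi+\nu\ln t)}\}$ with $\lambda'>\lambda^*/2$. We also assume $a\neq0$, where $a$ is the limiting first moment of $\psi$, normalized by

$$2\sqrt{\pi D}\,a=\int\xi\,\psi(\xi,1)\,d\xi-\int_1^\infty\!dt\int\xi N\,d\xi. \tag{7}$$

This corresponds to the assumption of a nonzero mean sink strength in [11].

*Velocity and phase of an incoherent front.* Level lines of a chaotic front start and end, so we use the sink strength $S(t)=\int N\,d\xi$ instead. For a coherent front $u=e^{-i\Omega^*t-i\Gamma}U(\xi-X)$ of a phase-invariant equation, $S$ is a constant times $e^{-ik^*X-i\Gamma}$. In general we define $X$ and $\Gamma$ by

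$$e^{-ik^*X(T)-i\Gamma(T)}=Z(T)\equiv\langle S\rangle_w,\qquad \langle f\rangle_w=\int_1^\infty w(t/T)f(t)\,\frac{dt}T. \tag{8}$$

Then (1) reads $R=\dot Z/Z+3/(2t)$.

The window $w$ is any real linear combination of functions $\tau^ke^{-n\tau}$, with integer $k\ge2$ and $n>0$, whose Mellin transform $\hat w(\zeta)=\int_0^\infty w\,\tau^\zeta d\tau$ obeys

$$\hat w(-\tfrac32)=\hat w(-2)=\hat w(-\tfrac52)=1,\qquad \hat w\ne0\ \text{ on }\operatorname{Re}\zeta=-2.$$

The first three conditions ensure that averaging does not distort the terms we compute, so that for coherent fronts (8) returns the usual position and phase. With $\Gamma_E$ denoting Euler's Gamma function, an example is
$$\hat w=\Gamma_E(\zeta+3)\left[1+(\zeta+2)/\sqrt\pi+(6/\sqrt\pi-4)(\zeta+2)^2\right].$$

Only one further observable matters. It is the *offset* of the sink from the trajectory predicted in [11],

$$b(t)=\frac1{aZ_1}\int(\xi-X_1)N\,d\xi,\qquad Z_1=t^{-3/2}e^{\kappa_1/\sqrt t},\qquad X_1=\frac{\ln|Z_1|}{\lambda^*}. \tag{9}$$

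By (6), $\int_T^{2T}|b|\,dt\le CT$. Statements I–III below assume (5), (6) and $a\ne0$. An $\eta$ in an exponent means that the estimate holds for every $\eta>0$.

*Fronts with arbitrary dynamics.* Let $\Delta=t^{3/2}R+\kappa_1/2$ be the deviation of the $t^{-3/2}$ coefficient from its predicted value.

**I.** *We have $Z=at^{-3/2}[1+O(t^{-1/2})]$ and $\Delta=O(1)$. Moreover, for all large $T_1$ and all $T_2>T_1$,*

$$\left|\int_{T_1}^{T_2}\Delta(t)\,\frac{dt}t\right|\le C. \tag{10}$$

Thus the law of [11] always holds on average over $\ln t$, and the coefficient cannot converge to any other value. No ergodic property is needed.

*Stationary fronts.* Call $b$ *asymptotically stationary* if $\int\varphi(\tau)b(T\tau)\,d\tau\to0$ as $T\to\infty$ for every $\varphi\in C_c^\infty(0,\infty)$ with $\int\varphi=0$. This means that averages of $b$ taken at comparable times agree.

**II.** *$\Delta(t)\to0$ if and only if $b$ is asymptotically stationary.*

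In particular, integration by parts shows that it suffices for $t^{-1}\int_1^tb$ to converge, however slowly. Correlations need not decay at all.

*Fronts with square-root averaging.* For a constant $\beta$, put $W=0$ for $t<1$ and

$$W(t)=\int_1^t\frac{b(t')-\beta}{\sqrt{t'}}\,dt',\qquad \rho(T)=\int_0^\infty\frac{|W(T\tau)-W(T)|}{(1+\tau)^2}\,d\tau.$$

**III.** *If $W=O(t^\eta)$ for some $\beta$, then (2) holds with remainder $O\big((1+\rho(t))/t^2\big)$.*

If $W=o(\ln t)$, then $\rho=o(\ln t)$ too, and the $\ln t/t^2$ term is universal. If $W$ is bounded, as expected for a coherent front, the remainder after that term is $O(t^{-2})$.

Suppose instead that, for an ensemble of initial conditions, $\int_1^t(b-\beta)=\mathcal B(t)+O(t^{1/2-\delta})$ almost surely, with $\delta>0$ and $\mathcal B$ a planar Brownian motion. Such invariance principles hold for many chaotic systems [13]. Integrating by parts,
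$$W=\int_1^t t'^{-1/2}d\mathcal B+O(1)=\mathcal B_1(\ln t)+O(1),$$
where $\mathcal B_1$ is a Brownian motion with the same covariance. By Brownian scaling $\rho$ is bounded in probability. Hence the $\ln t/t^2$ term is almost surely universal, and

$$\frac{t^2R+\tfrac12\kappa_1\sqrt t+\kappa_2\ln t}{\sqrt{\ln t}}\ \longrightarrow\ -\kappa_3\,\mathcal B(1)\quad\text{in distribution.}$$

The chaos then first shows at order $\sqrt{\ln t}/t^2$.

*Ginzburg-Landau fronts.* Our hypotheses can be verified for

$$\partial_tA=\varepsilon A+(1+iC_1)\partial_x^2A-g|A|^2A,\qquad\varepsilon>0, \tag{11}$$

where $g(x,t)$ is measurable, $|g|\le g_1$ and $\operatorname{Re}g\ge g_0>0$. The choice $g=1-iC_3$ gives the cubic Complex Ginzburg-Landau equation, including its chaotic regimes [14]. Here $P=Dz^2$, $D=1+iC_1$ and $\lambda^*=\sqrt\varepsilon/|D|$, so that
$$\kappa_2=\frac9{8\varepsilon}\left[(4-6\ln2)(1-iC_1)+\sqrt{1+C_1^2}\right].$$
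Call $A_0$ steep if it is bounded and $|A_0|\le Ce^{-\lambda_1x}$ for some $\lambda_1>\lambda^*$.

**IV.** *Every solution of (11) with steep data obeys (5) and (6). If $A_0$ is steep and $\int e^{-ik^*x}A_0\,dx\ne0$, then $a\neq0$ for all sufficiently small nonzero multiples of $A_0$.*

For small Gaussian seeds, for example, I and II are therefore unconditional at all values of $\varepsilon$, $C_1$ and $C_3$. Finally, the average in (10) cannot be dropped in general.

**V.** *For $\varepsilon=1$, $C_1=0$ and a suitable real $g(t)$, Eq. (11) has a front with $a\ne0$ whose $t^{-3/2}$ velocity coefficient has no limit.*

We now prove these statements.

*Deriving the sum rule.* We start from an identity that Berestycki, Brunet and Derrida [7] introduced for the Fisher-KPP equation. The idea of reading off the relaxation from the absence of logarithms is also theirs. They evaluate the identity on a front that converges to a traveling wave, which we cannot assume.

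Let $s\to0$ in a sector $|\arg s|\le\theta_0<\pi/2$. All estimates hold in every such sector. Let $p(s)$ be the root of $P(-p)=s$ with

$$p=-\sqrt{\frac sD}+\frac{D_3}{2D^2}s+\cdots,\qquad \frac sp=-\sqrt{Ds}-\frac{D_3}{2D}s+\cdots. \tag{12}$$

It is analytic in $s^{1/2}$ and has $\operatorname{Re}p<0$.

Put $F(p,t)=\int e^{p\xi}N\,d\xi$. By (6), $\sup_{|p|\le p_0}|F|$ is integrable in $t$ for small $p_0$. The function $\hat\psi=\int e^{p\xi}\psi\,d\xi$ obeys $\partial_t\hat\psi=s\hat\psi-F$ and is bounded by (5). Integrating $e^{-st}\hat\psi$ in time gives

$$\int_1^\infty e^{-st}F(p,t)\,dt=e^{-s}\hat\psi(p,1)\equiv H(p). \tag{13}$$

By (5), $H$ is analytic at $p=0$.

We need three rules for the transform $\tilde f=\mathbb L[f]=\int_1^\infty e^{-st}f\,dt$. Say that $f$ has *size* $\theta$ if $\int_T^{2T}|f|=O(T^{-\theta})$. For $f$ of size $\frac12-\eta$ and $0<\theta\le2$, write $f\in\mathcal R_\theta$ if $\tilde f=c_0+c_1s+O(|s|^{\theta-\eta})$. Then:

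(i) If $f$ has size $\theta-\eta$, then $f\in\mathcal R_\theta$.

(ii) If $f\in\mathcal R_\theta$, then $f\ln t\in\mathcal R_\theta$.

(iii) If $f\in\mathcal R_\theta$ and $\theta\le\frac32$, then $t^{-1/2}f\in\mathcal R_{\theta+1/2}$.

Indeed, by Cauchy's estimate in one direction and two integrations in the other, $f\in\mathcal R_\theta$ is equivalent to $\tilde f''=O(|s|^{\theta-2-\eta})$. Summing over dyadic intervals then gives (i). For (ii) and (iii), use

$$\mathbb L[f\ln t]''=\int_0^\infty\frac{e^{-y}\tilde f''(s)-\tilde f''(s+y)}y\,dy,\qquad \mathbb L[t^{-1/2}f]''=\int_0^\infty\frac{\tilde f''(s+y)}{\sqrt{\pi y}}\,dy,$$

and split the integrals at $y=|s|$. In the first, the part $y<|s|$ is bounded with Cauchy's estimate for $\tilde f'''$. By (ii) and (iii), multiplication by $X_1$ preserves $\mathcal R_\theta$ for $\theta\le\frac32$.

*Isolating the singular terms.* Let $M=\int\xi N\,d\xi$, which has size $\frac12-\eta$. Expanding (13) to first order in $p$ gives $\tilde S+p\tilde M=H(0)+pH'(0)+O(|s|)$. By (i), (7) and (12),
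$$\tilde S=H(0)-2a\sqrt{\pi s}+O(|s|^{1-\eta}).$$
Since $\mathbb L[t^{-3/2}]=2-2\sqrt{\pi s}+O(s)$ and $Z_1-t^{-3/2}$ has size 1,

$$S_1\equiv S-aZ_1\in\mathcal R_1. \tag{14}$$

Next expand the sink about $X_1$. For any constant $\beta$, and with $B=Z_1(b-\beta)$,

$$F=e^{pX_1}\left[a(1+\beta p)Z_1+S_1+apB+p^2F_2(p,t)\right].$$

By (6), $\sup_{|p|\le p_0}(|F_2|+|\partial_pF_2|)$ has size $\frac12$.

Write $f_1\simeq f_2$ if $f_1-f_2=c_0+c_{1/2}s^{1/2}+c_1s+O(|s|^{3/2})$ for some constants. This relation survives multiplication by analytic functions of $s^{1/2}$, and $H\simeq0$.

The main term is $J=\mathbb L[Z_1e^{pX_1}]$. Here $Z_1e^{pX_1}=t^{-3/2-\nu p}e^{c/\sqrt t}$, with $c=\kappa_1+p\operatorname{Re}\kappa_1/\lambda^*$. Write $e^{c/\sqrt t}=1+c/\sqrt t+O(1/t)$. The remainder contributes a function analytic in $p$ plus $O(|s|^{3/2-\nu|p|})=O(|s|^{3/2})$. For the other two terms we use

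$$\mathbb L[t^{z-1}]=\Gamma_E(z)s^{-z}-\sum_{j\ge0}\frac{(-s)^j}{j!\,(z+j)}.$$

The sums are analytic in $p$, because the only pole at $p=0$ is multiplied by $s=O(p^2)$. Therefore

$$J\simeq s^{\nu p}\left[\Gamma_E(-\tfrac12-\nu p)\,s^{1/2}+c\,\Gamma_E(-1-\nu p)\,s\right].$$

The bracket is analytic in $s^{1/2}$. With Euler's constant $\gamma_E$,

$$\Gamma_E(-\tfrac12-\nu p)=-2\sqrt\pi\,[1-\nu p(2-\gamma_E-2\ln2)]+O(p^2),$$
$$\Gamma_E(-1-\nu p)=\frac1{\nu p}+\gamma_E-1+O(p).$$

By (12), the $s^{1/2}$ coefficient of the bracket is $-2\sqrt\pi-\kappa_1\sqrt D/\nu$. This vanishes for the value of $\kappa_1$ in (3). The coefficient of $s$ is

$$j_1=\kappa_1\left(1-2\ln2-\frac{\lambda^*D_3}{3D}\right)+\frac23\operatorname{Re}\kappa_1.$$

Since $s^{\nu p}=1+\nu p\ln s+O(|s|\ln^2|s|)$, we obtain

$$J\simeq-\nu D^{-1/2}j_1\,s^{3/2}\ln s=\kappa_2\,\Gamma_E(-\tfrac32)\,s^{3/2}\ln s. \tag{15}$$

The last step uses $\Gamma_E(-\frac32)=\frac43\sqrt\pi$ and $2D^{-1/2}\operatorname{Re}D^{-1/2}=1/D+1/|D|$. In particular, $pJ\simeq0$.

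In the remaining terms of (13) we expand $e^{pX_1}$, noting that $|e^{pX_1}|\le Ct^{\nu p_0}$. All contributions with a factor $p^3$ are $O(|s|^{3/2})$. Also $p^2\mathbb L[F_2(0,\cdot)]\simeq0$, because $F_2$ has size $\frac12$, and $p^2\mathbb L[X_1^2S_1]\simeq0$, by (14). What is left is

$$\tilde S_1\simeq-aJ-p\,\mathbb L[X_1S_1]-ap\tilde B-ap^2\,\mathbb L[X_1B]. \tag{16}$$

*Averaging over the fluctuations.* Allow first an error $O(|s|^{3/2-\eta})$ in (16). We have $X_1S_1\in\mathcal R_1$, $X_1B\in\mathcal R_{1/2}$ and $B-t^{-3/2}(b-\beta)\in\mathcal R_1$. Hence

$$\tilde S_1=c_0+c_1s+a\sqrt{\frac sD}\int_1^\infty(e^{-st}-1)\,\frac{b-\beta}{t^{3/2}}\,dt+O(|s|^{3/2-\eta}). \tag{17}$$

A term $c_{1/2}s^{1/2}$ is excluded by (14), since the term containing the integral is $O(|s|)$.

For $v=\tau^ke^{-n\tau}$ with $k\ge2$, we have $\langle f\rangle_v=T^{-1}(-\partial_n)^k\tilde f(n/T)$. This operation annihilates $c_0+c_1s$. By Cauchy's estimate on the disk $|s-n/T|\le n/(2T)$, it turns an error $O(|s|^\theta)$ into $O(T^{-1-\theta})$. Take $\beta=0$ and set $b=0$ for $t<1$. For any linear combination $v$ of such functions, (17) gives

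$$\frac{\langle S\rangle_v}a=\frac{\hat v(-\frac32)}{T^{3/2}}+\frac1{T^2}\left[\kappa_1\hat v(-2)+D^{-1/2}\!\int_0^\infty\! K_v(\tau)\,b(T\tau)\,d\tau\right]+O(T^{-5/2+\eta}). \tag{18}$$

For $v=\tau^ke^{-n\tau}$ the kernel is $K_v=\tau^{-3/2}(-\partial_n)^k[n^{1/2}(e^{-n\tau}-1)]$. Thus $|K_v|\le C\min(\tau^{-1/2},\tau^{-3/2})$, and the integral in (18) is bounded. Using $\int_0^\infty\tau^{z-3/2}(e^{-n\tau}-1)\,d\tau=\Gamma_E(z-\frac12)n^{1/2-z}$, we find

$$\hat K_v(z)=\frac{\Gamma_E(z-\frac12)}{\Gamma_E(z-1)}\,\hat v(z-2),\qquad|\operatorname{Re}z|<\tfrac12.$$

The choice $v=w$ gives the asserted form of $Z$. Differentiating (8) gives $R=\langle S\rangle_{w_1}/(TZ)$, where $w_1=\frac12w-\tau w'$ and $\hat w_1(\zeta)=(\zeta+\frac32)\hat w(\zeta)$. With $K=K_{w_1}$, we conclude that

$$\Delta(T)=D^{-1/2}\!\int_0^\infty\! K(\tau)\,b(T\tau)\,d\tau+O(T^{-1/2+\eta}),\qquad \hat K(z)=\frac{\Gamma_E(z+\frac12)}{\Gamma_E(z-1)}\,\hat w(z-2). \tag{19}$$

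On the imaginary axis, $\hat K$ vanishes at $z=0$ and nowhere else. This zero is the origin of the universality: the mean offset, which depends on the nonlinearity, drops out.

To prove I, put $\Phi(\tau)=\int_0^\tau K$. Because $\hat K(0)=0$, we have $|\Phi|\le C\min(\tau^{1/2},\tau^{-1/2})$. The integral in (19), integrated against $dT/T$ over $[T_1,T_2]$, equals

$$\int_1^\infty\left[\Phi(t/T_1)-\Phi(t/T_2)\right]b(t)\,\frac{dt}t.$$

This is bounded uniformly in $T_1$ and $T_2$, which gives (10).

To prove II, take any sequence $T_j\to\infty$. Along a subsequence, the measures $b(T_j\tau)\,d\tau$ converge vaguely to a measure $\mathfrak b$ with $|\mathfrak b|([\tau,2\tau])\le C\tau$. Asymptotic stationarity says exactly that every such limit has constant density. By the bound on $K$,
$$\Delta(cT_j)\to D^{-1/2}c^{-1}\int K(\tau/c)\,\mathfrak b(d\tau)\qquad\text{for every }c>0.$$
If the density is constant, this limit vanishes, and so $\Delta\to0$.

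Conversely, let $\Delta\to0$. In the variable $\ln\tau$, the measure $\mathfrak b(d\tau)/\tau$ is then annihilated by convolution with an integrable function whose Fourier transform vanishes only at the origin. So is each of its mollifications, which is a bounded function. By Wiener's theorem [15], the Fourier transform of such a function is supported at the origin. The function is thus a bounded polynomial, that is, a constant. Hence $\mathfrak b$ has constant density, which proves II.

*Expanding to the next order.* Now let $W=O(t^\eta)$, and note that $t^{-3/2}(b-\beta)=\dot W/t$. Put $h(z)=\frac d{dz}[(e^{-z}-1)/z]$. In the sector, $|h(z)|\le C(1+|z|)^{-2}$ and $\int_0^\infty s\,h(st)\,dt=1$. Integration by parts gives

$$\int_1^\infty(e^{-st}-1)\frac{\dot W}t\,dt=-s\,\overline W(s),\qquad\overline W(s)=\int_0^\infty W(t)\,s\,h(st)\,dt=O(|s|^{-\eta}).$$

Thus $\dot W/t\in\mathcal R_1$, and (17) improves (14) to $S_1\in\mathcal R_{3/2}$. Furthermore, $B-\dot W/t$ equals $\kappa_1t^{-1/2}\dot W/t$ plus a function of size $\frac32$. It therefore lies in $\mathcal R_{3/2}$, and $X_1B\in\mathcal R_1$.

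The second and fourth terms on the right of (16) are now $\simeq0$, and in the third we may replace $B$ by $\dot W/t$. With (15), this yields

$$\tilde S_1=c_0+c_1s+a\,\Gamma_E(-\tfrac32)\,s^{3/2}\left[-\kappa_2\ln s+\kappa_3\overline W(s)\right]+O(|s|^{3/2}).$$

On the disk $|s-n/T|\le n/(2T)$ we have $-\ln s=\ln T+O(1)$ and $\overline W(s)=W(T)+O(\rho(T))$. Averaging maps $\Gamma_E(-\frac32)s^{3/2}$ to $\hat v(-\frac52)T^{-5/2}$. Since $\hat w_1$ takes the values $0,-\frac12,-1$ at $\zeta=-\frac32,-2,-\frac52$,

$$\frac{\langle S\rangle_{w_1}}a=-\frac{\kappa_1}{2T^2}-\frac{\kappa_2\ln T+\kappa_3W(T)+O(1+\rho(T))}{T^{5/2}}.$$

Dividing by $TZ/a=T^{-1/2}[1+O(T^{-1/2})]$ proves III.

*Bounding the Ginzburg-Landau sink.* For (11) we have $N=V\psi$, with $V=g|A|^2=ge^{-2\lambda^*\xi}|\psi|^2$ and $\operatorname{Re}V\ge(g_0/g_1)|V|$. Let $G(\xi,t)=(4\pi Dt)^{-1/2}e^{-\xi^2/4Dt}$, and let $\psi_0$ be the initial value of $\psi$.

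The boundedness of $A$ is standard, and we recall the argument. The local norm $I=\int e^{-|x-x_0|}|A|^2dx$ obeys $\dot I\le CI-g_0I^2$, so it is bounded uniformly in $x_0$ and $t$. For $t\le1$ we have $|G|\le Ct^{-1/2}e^{-|x|}$. Hence, for $0<t-t_0\le1$,

$$\|A(t)\|_\infty\le C(t-t_0)^{-1/2}+C\int_{t_0}^t(t-t')^{-1/2}\|A(t')\|_\infty\,dt'.$$

For $t_0=0$ the first term can be replaced by $C\|A_0\|_\infty$. The singular Gronwall inequality gives $|A|\le C$ for all times.

The Gaussian kernel preserves steepness at finite times. Since $\operatorname{Re}V\ge0$, the norm $\|\psi\|_2$ does not increase, as observed in [12,16]. Together with $|\psi|\le Ce^{\lambda^*\xi}$, this proves (5). It also gives

$$|N|\le C\min\{e^{\lambda^*\xi},\,e^{-\lambda^*\xi}|\psi|^2\}. \tag{20}$$

So (6) holds on bounded time intervals. Moreover, the increasing function

$$Q(t)=1+\int(1+|\xi|)|\psi_0|\,d\xi+\int_0^t\!dt'\!\int(1+|\xi|)|N|\,d\xi$$

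obeys $\dot Q\le C$.

We next show that $Q$ is bounded, by comparing $\psi$ with an absorbing wall. This device is familiar from the Fisher-KPP equation [17], but we use an energy estimate in place of the maximum principle. Fix a large $T$ and put $L=\nu\ln T$ and $z=\xi+L$. Then $|\psi|\le CT^{-3/2}e^{\lambda^*z}$ at all times. The Dirichlet kernel on $z>0$ is

$$G_L=G(z-z',t)-G(z+z',t)=-\int_{-z'}^{z'}G'(z+y,t)\,dy.$$

It obeys $\|G_L\|_1\le Cz't^{-1/2}$, $\|G_L\|_2\le Cz't^{-3/4}$ and $|\partial_zG_L|\le Cz't^{-3/2}$.

For $T/2\le t\le2T$, define $\chi=0$ on $z<0$ and

$$\chi=G_L(t)\psi_0-\int_0^{T/4}G_L(t-t')N(t')\,dt'\qquad(z>0).$$

Because $z'\le L(1+|\xi'|)$, the maximal slope satisfies $\sigma\equiv\sup|\partial_\xi\chi|\le CLT^{-3/2}Q(T)$.

On $z>0$, the difference $r=\psi-\chi$ consists of the sources after time $T/4$ and the boundary term $-2D\int_0^tG'(z,t-t')\psi(-L,t')\,dt'$. Therefore

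$$\|r(t)\|_2\le CT^{-5/4}+CL\int_{T/4}^t(t-t')^{-3/4}\,dQ(t').$$

Averaging over $t$, we find a time $t_0\in[T/2,T]$ with

$$\|r(t_0)\|_2\le CT^{-5/4}+CLT^{-3/4}\,[Q(T)-Q(T/4)]. \tag{21}$$

For $t\ge t_0$, the difference solves $\partial_tr=D\partial_\xi^2r-V\psi+D\,\partial_\xi\chi|_{z=0^+}\,\delta(z)$. Multiply by $\bar r$, integrate, and take the real part. For $E=\int_{t_0}^{2T}\!\int|V||\psi|^2$ this gives

$$E\le C\left[\|r(t_0)\|_2^2+\int_{t_0}^{2T}\!\!\int|V||\psi||\chi|+\sigma T^{-1/2}\right]. \tag{22}$$

The bounds on $A$ and $\|\psi\|_2$ imply $\int_{z>0}|V|(L+|\xi|)^{2k}d\xi\le CL^{2k+1}$ for $k=1,2$. By Cauchy-Schwarz and $|\chi|\le\sigma z_+$, the middle term of (22) is at most $C(E\sigma^2L^3T)^{1/2}$. In the same way, using (20) on $z<0$,

$$\int_T^{2T}\!\!\int(1+|\xi|)^k|N|\le CL^kT^{-1/2}+C(L^{2k+1}TE)^{1/2}. \tag{23}$$

Combining (21)–(23) with $k=1$, we obtain

$$Q(2T)-Q(T)\le CL^4\left\{T^{-1/4}[Q(T)-Q(T/4)]+T^{-1/2}Q(T)\right\}. \tag{24}$$

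In particular, $Q(2T)\le(1+CL^4T^{-1/4})Q(T)$. Taking the product over dyadic times,

$$Q(\infty)\le[1+o(1)]\,Q(T_1)\qquad(T_1\to\infty). \tag{25}$$

Now (24) gives $Q(2T)-Q(T)=O(T^{-1/4+\eta})$, and a second application gives $O(T^{-1/2+\eta})$. Consequently $\|r(t_0)\|_2^2=O(T^{-5/2+\eta})$ and $E=O(T^{-2+\eta})$. The left side of (23) is then $O(T^{-1/2+\eta})$ for both $k=1$ and $k=2$.

*Removing the logarithms.* The moments $m=\int\psi\,d\xi$ and $\mu=\int\xi\psi\,d\xi$ obey $\dot m=-S$ and $\dot\mu=-M$, so they converge at rate $t^{-1/2+\eta}$. The Dirichlet representation of $\psi$, with the $L^1$ bound on $G_L$, shows that the mean of $\|\psi\|_1$ over $[T/2,T]$ is $O(LT^{-1/2})$. Hence $m(\infty)=0$.

For $t'\le T/4$ and $T/2\le t\le2T$,

$$\partial_zG_L(t-t')=-2z'G''(z,t)+O(z'^2T^{-2}+z't'T^{-5/2}).$$

Insert this into $\chi$, and use (23) for the error. The integrals of $z'\psi_0$ and $z'N$ over $z'<0$ are $O(T^{-1/2})$, so we may extend the integration to the whole line. The result is

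$$\partial_\xi\chi=-2G''(z,t)\,[\mu(T/4)+Lm(T/4)]+O(T^{-2+\eta}).$$

The bracket tends to $2\sqrt{\pi D}\,a$, and thus $\sigma\le(C|a|+o(1))\,T^{-3/2}$.

We return to (22) and apply Young's inequality to $|V||\psi||\chi|=|g|e^{-2\lambda^*\xi}|\psi|^3|\chi|$. Since $\int e^{-2\lambda^*\xi}|\chi|^4d\xi\le C\sigma^4T^3\le CT^{-3}$, we get $E\le CT^{-2}$. For $\gamma<\lambda^*/2$, Hölder's inequality then gives

$$\int_T^{2T}\!\!\int_{z>0}e^{\gamma z}|N|\le CE^{3/4}\left(T\int_{z>0}e^{4\gamma z-2\lambda^*\xi}\,d\xi\right)^{1/4}\le CT^{-1/2}. \tag{26}$$

On $z<0$, (20) gives the same bound with weight $e^{\gamma|z|}$. This proves (6).

It remains to show that $a\ne0$ for small seeds. After a translation by $\ell$ and a phase rotation, a multiple of $A_0$ with modulus $e^{-\lambda^*\ell}$ has initial value $\psi_0(\xi-\ell)$, where $\psi_0=e^{-ik^*\xi}A_0$. Because $m(\infty)=0$, these operations multiply $a$ by a nonzero factor.

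The constants in (20)–(25) depend on the data only through $\|A_0\|_\infty$ and $\|\psi_0\|_2$, so they are uniform in $\ell\ge1$. Also $Q(0)=O(\ell)$ and $Q(T_1)\le Q(0)+CT_1$. Letting first $\ell\to\infty$ and then $T_1\to\infty$ in (25) shows that $Q(\infty)-Q(0)=o(\ell)$. Therefore

$$\mu(\infty)=\ell\int\psi_0\,d\xi+o(\ell)\ne0$$

for large $\ell$. This completes the proof of IV.

*Constructing a front without a limit.* Take $\varepsilon=D=1$, so that $\lambda^*=1$. Let $g(t)=1$ for $t<1$, and let $g$ equal $1$ and $g_1>1$ alternately on the intervals $[16^j,16^{j+1})$. Start from a small positive Gaussian. Then $0\le A\le1$ and $N\ge0$, and $a>0$ by IV and (18). We translate the solution so that $a=1$.

Fix a smooth $\varphi\ge0$ supported in $[1,2]$ with $\int\varphi=1$. Put $T_j=4\cdot16^j$ and $b_j=\int\varphi(\tau)b(T_j\tau)\,d\tau$.

Suppose $g=1$ on the $j$th interval. The final use of (22), and (26), involve $g$ only on $[T_j/2,2T_j]$. Earlier times enter only through $a=1$ and through terms that are negligible as $j\to\infty$. So $|b_j|\le C_*$ for large $j$, with $C_*$ independent of $g_1$.

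Suppose $g=g_1$ on the $j$th interval. Comparison with $\dot A=A-g_1A^3$ gives $A^2\le2/g_1$ after one time unit. With $y=\xi-X_1$ and $y_1=\frac12\ln g_1$, it follows that $N/Z_1\le3e^{y-y_1}$. Hence

$$b\ge y_1\frac S{Z_1}-3\int_{-\infty}^{y_1}(y_1-y)e^{y-y_1}dy=y_1\frac S{Z_1}-3.$$

Apply (18) with $v=\tau^2e^{-n\tau}$ for all $n>0$. Since $S\ge0$, the continuity theorem for Laplace transforms shows that the $\varphi$-average of $S/Z_1$ tends to 1. So $b_j\ge\frac12\ln g_1-3-o(1)$.

For large $g_1$, the difference $b_{j+1}-b_j$ therefore does not tend to zero, and $b$ is not asymptotically stationary. By II, the real function $\Delta$ does not tend to zero. By (10), it has no other limit. This proves V.

In conclusion, the $t^{-3/2}$ relaxation of velocity and phase is universal on average over $\ln t$ for every front that obeys (5), (6) and $a\ne0$. It holds without this average exactly when the offset is asymptotically stationary. With square-root averaging, universality extends to the $\ln t/t^2$ term, beyond which the front keeps a record of its chaotic history. These statements concern the position and phase (8), not individual level lines. For the quintic Ginzburg-Landau and Swift-Hohenberg equations studied in [11], we have not verified (5) and (6). Nor have we verified the statistical conditions in II and III for a particular deterministic chaotic front. Whether an autonomous equation can behave like the example in V remains open.
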